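\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diff}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Wave breaking from one linear inequality]{Wave breaking for Whitham-type equations from one linear inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the wave breaking theorems of Saut and Wang for the Burgers-Hilbert, Whitham and fractional Korteweg-de Vries equations. It rests on one linear differential inequality, satisfied by every nonzero solution, and needs no continuity argument. It uses fewer assumptions on the data and locates the breaking time more precisely.
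\end{abstract}
\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eq}
u_t+uu_x=\cL u,\qquad u(x,0)=\phi(x),\quad x\in\R,
\end{equation}
where $u$ is real and $\cL$ is a skew-symmetric Fourier multiplier of order less than one. Three cases will be treated. The first is the Burgers-Hilbert equation \cite{BH},
\begin{equation}\label{BH}
u_t+uu_x-\mathcal Hu=0,
\end{equation}
in which $\mathcal H$ has symbol $-i\operatorname{sgn}\xi$. The second is the Whitham equation \cite{Whi},
\begin{equation}\label{Whit}
u_t+uu_x+K*u_x=0,\qquad
K(x)=\frac1{\sqrt{2\pi}}\int_\R e^{ix\xi}\sqrt{\frac{\tanh\xi}{\xi}}\,\diff\xi,
\end{equation}
and the third is the fractional Korteweg-de Vries (fKdV) equation
\begin{equation}\label{fKdV}
u_t+uu_x-|D|^\alpha u_x=0,\qquad -1<\alpha<0.
\end{equation}
When $\cL=0$, the slope of the solution becomes infinite at time $-1/\inf\phi'$ while its amplitude stays bounded. The problem is to show that steep data still break in this way, and at nearly the same time, in the presence of dispersion.

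For bounded kernels, Seliger \cite{Sel} proposed to follow the extreme values of $u_x$, and Constantin and Escher \cite{CE} made his argument rigorous; see also \cite{NS}, and \cite{CYY,Lee} for recent refinements. Singular kernels were handled by Hur and Tao \cite{HT} and by Hur \cite{Hur}, who reached \eqref{Whit}, and \eqref{fKdV} with $\alpha<-\frac13$, by estimating derivatives of all orders. Asymptotically self-similar shocks were constructed from specially prepared data by Yang \cite{Yang} for \eqref{BH}, and by Oh and Pasqualotto \cite{OP} for all three equations.

Saut and Wang \cite{SW} proved wave breaking for \eqref{BH}, for \eqref{Whit}, and for \eqref{fKdV} with $\alpha<-\frac25$, under explicit conditions on data in $H^2$ or $H^3$. They control the growth of the Sobolev norms by
\[
m(t)=-\inf_{x\in\R}u_x(x,t),
\]
and they estimate $\|u_{xx}\|_{L^\infty}$ by interpolation. The proof is closed by two nested continuity arguments and three lemmas on the characteristics of nearly minimal slope.

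Two recent papers are closest to ours. Both compare $m$ with the Sobolev norms through differential inequalities. Ftaka and Nguyen \cite{FN} treat operators of order zero, and obtain for \eqref{BH} a criterion in terms of $\|\phi'\|_{L^2}\|\phi''\|_{L^2}$. Botelho, Nguyen and Roy \cite{BNR} give a general criterion for blow-up of the slope which covers \eqref{Whit} and \eqref{fKdV} with $\alpha<-\frac25$. Their proof is much shorter than that of \cite{SW}. It cuts the kernel at a radius depending on $m(t)$ and uses three stopping times, which keep this radius admissible, keep $m$ above suitable powers of the norms, and keep $\|u_x\|_{L^\infty}/m$ bounded. The boundedness of $u$ is not part of their statement.

Our purpose is to prove the three theorems of \cite{SW} with no stopping time at all. We bound $\|\cL u_x\|_{L^\infty}$ by a quantity $Z$ built from geometric means of norms of $u$, and observe that $W=m^2/Z$ satisfies the \emph{linear} inequality
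\begin{equation}\label{key}
W'\geq m\,(\sigma W-3)
\end{equation}
with an explicit $\sigma>0$. It holds for every nonzero solution during its whole lifespan. If $\sigma W(0)>3$, then $W$ increases, so the dispersive term can only lose ground against $m^2$. No upper bound on $\|u_x\|_{L^\infty}/m$ has to be propagated: the norm $\|u_x\|_{L^\infty}$ is kept inside $Z$, and differentiating $Z$ calls only for the trivial inequality $\|u_x\|_{L^\infty}\geq m$. The bound on the amplitude then follows from one interpolation inequality, the same for the three equations.

The ingredients of \eqref{key} are known. The differentiation of extreme slopes comes from \cite{Sel,CE}, and the energy and Gagliardo-Nirenberg estimates from \cite{SW}. The products of norms that make up $Z$ appear, at $t=0$, in the criteria of \cite{FN,BNR}. The contribution of this note is to combine them into \eqref{key}.

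\section{The main results}\label{sec2}
Let $C_{\mathrm{GN}}$, $C_{\mathrm{Sob}}$ and $C_{\mathrm{Mor}}=1$ be the best constants in the inequalities
\begin{gather*}
\|f'\|_{L^\infty}\leq C_{\mathrm{GN}}\|f\|_{L^\infty}^{1/3}\|f''\|_{L^2}^{2/3},\qquad
\|f\|_{L^\infty}\leq C_{\mathrm{Sob}}\|f\|_{H^1},\\
|f(x)-f(y)|\leq C_{\mathrm{Mor}}|x-y|^{1/2}\|f'\|_{L^2}.
\end{gather*}
The last two serve only to quote \cite{SW}. We write
\[
m_0=-\inf_\R\phi',\qquad M_0=\|\phi'\|_{L^\infty},\qquad
B_0=C_{\mathrm{GN}}M_0^{1/3}\|\phi'''\|_{L^2}^{2/3}.
\]
By \emph{wave breaking} at a time $T<\infty$ we mean that
\[
\sup_{0\leq t<T}\|u(t)\|_{L^\infty}<\infty
\qquad\text{and}\qquad
\lim_{t\to T-}\inf_{x\in\R}u_x(x,t)=-\infty.
\]

\begin{theorem}[Burgers-Hilbert equation]\label{th:BH}
Let $0<\delta^2\leq\frac16$, and let $\phi\in H^2(\R)$ be such that
\begin{equation}\label{cBH}
\delta^2m_0^2>\|\phi'\|_{L^2}^{1/2}\|\phi''\|_{L^2}^{1/2}.
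\end{equation}
Then wave breaking occurs for \eqref{BH} at a time $T$, and
\begin{equation}\label{time}
\frac1{(1+\delta^2)m_0}<T<\frac1{(1-\delta^2)m_0},\qquad
\lim_{t\to T-}(T-t)\,m(t)=1.
\end{equation}
\end{theorem}

As in \cite{Hur,SW}, the statement for the Whitham equation involves two constants $L_0,L_\infty>0$ such that
\begin{equation}\label{kernel}
|K'(y)|\leq L_0\,y^{-3/2}\quad(0<y\leq1),\qquad
\int_1^\infty|K'(y)|\,\diff y\leq L_\infty.
\end{equation}
Such constants exist because $\sqrt{\tanh\xi/\xi}$ is a smooth symbol of order $-\frac12$. The kernel of any such symbol is smooth for $y\neq0$ and obeys $|K^{(j)}(y)|\leq C_{j,N}|y|^{-1/2-j-N}$ for all $j,N\geq0$ \cite[Chapter VI, \S4]{Stein}.

\begin{theorem}[Whitham equation]\label{th:W}
Let $0<\delta^2\leq\frac1{18}$, and let $\phi\in H^3(\R)$ be such that
\begin{equation}\label{cW}
\delta^2m_0^2>8L_0(M_0B_0)^{1/2}+2L_\infty M_0.
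\end{equation}
Then wave breaking occurs for \eqref{Whit} at a time $T$, and \eqref{time} holds.
\end{theorem}

\begin{theorem}[fKdV equation]\label{th:F}
Let $-1<\alpha<-\frac25$ and $0<9\delta^2\leq-(2+5\alpha)$, and let $\phi\in H^3(\R)$ be such that
\begin{equation}\label{cF}
\delta^2m_0^2>\frac{2M_0^{-\alpha}B_0^{1+\alpha}}{|\alpha|(1+\alpha)}.
\end{equation}
Then wave breaking occurs for \eqref{fKdV} at a time $T$, and \eqref{time} holds.
\end{theorem}

These results contain Theorems 2.1, 2.3 and 2.4 of \cite{SW} (we use the numbering of the arXiv version). Each of those theorems imposes three lower bounds on $m_0$. We restate them with the first one only, since the other two are not needed.

\begin{corollary}[The theorems of Saut and Wang]\label{cor}
Let $C_1\geq2\|\phi'\|_{L^\infty}$, and suppose that one of the following holds.

\noindent{\rm(i)} The equation is \eqref{BH}, $\phi\in H^2(\R)$, $0<\delta\leq1-\frac{\sqrt3}2$, and
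\[
\delta^2m_0^2>C_{\mathrm{Sob}}\|\phi\|_{H^2}+4\|\phi'\|_{L^2}+64C_{\mathrm{Mor}}\|\phi''\|_{L^2}.
\]
{\rm(ii)} The equation is \eqref{Whit}, $\phi\in H^3(\R)$, $0<\delta\leq1-\frac{2\sqrt2}3$, and
\[
\delta^2m_0^2>4L_0C_{\mathrm{Sob}}\|\phi\|_{H^3}+2C_1(3L_0+L_\infty)
+36L_0C_{\mathrm{GN}}C_1^{1/3}\|\phi'''\|_{L^2}^{2/3}.
\]
{\rm(iii)} The equation is \eqref{fKdV}, $\phi\in H^3(\R)$, $0<\delta\leq\frac12$, $-1<\alpha<\frac{5(1-\delta)^2-7}{7-2(1-\delta)^2}$, and
\[
\delta^2m_0^2>C_{\mathrm{Sob}}\|\phi\|_{H^2}+\frac{4C_1}{1+\alpha}
+\frac{18C_{\mathrm{GN}}}{|\alpha|}C_1^{1/3}\|\phi'''\|_{L^2}^{2/3}.
\]
Then wave breaking occurs at a time $T$ with
\[
\frac1{(1+\delta)m_0}<T<\frac1{(1-\delta)^2m_0}.
\]
\end{corollary}

\begin{proof}
Since $a^{1-s}b^s\leq(1-s)a+sb$, the right-hand sides of \eqref{cBH}, \eqref{cW} and \eqref{cF} are at most
\[
\tfrac12\|\phi'\|_{L^2}+\tfrac12\|\phi''\|_{L^2},\qquad
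(4L_0+2L_\infty)M_0+4L_0B_0,\qquad
\frac{2M_0}{1+\alpha}+\frac{2B_0}{|\alpha|}.
\]
These are dominated term by term by the right-hand sides in (i), (ii) and (iii). The ranges of $\delta$ in (i) and (ii) lie within those of Theorems \ref{th:BH} and \ref{th:W}. In (iii), with $d=(1-\delta)^2$, we have $1+\alpha<\frac{3d}{7-2d}<\frac{3d}5$, and so $-(2+5\alpha)>3\delta(2-\delta)\geq9\delta^2$. Finally, the interval in \eqref{time} is contained in the stated one.
\end{proof}

\begin{remark}
The right-hand sides of \eqref{cBH}, \eqref{cW} and \eqref{cF} are homogeneous of degree one in $\phi$. As in \cite{SW}, every large enough multiple of a nonzero datum is therefore admissible.
\end{remark}

\begin{remark}
The computations of \cite{SW} use the kernels $\operatorname{sgn}(y)|y|^{-2-\alpha}$, $-1\leq\alpha<0$, without normalizing constants. Corollary \ref{cor} holds under that convention too. For \eqref{BH} it multiplies $Z$ below, and hence the right-hand side of \eqref{cBH}, by $\pi$, for which (i) leaves room. For \eqref{fKdV} it amounts to taking $c_s=1$ in Section \ref{sec5}. The sign of $\cL$ plays no role.
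\end{remark}

\section{Proof of Theorem \ref{th:BH}}\label{sec3}
Everything in this section up to the choice of $Z$ applies to the three equations. Let $n=2$ for \eqref{BH} and $n=3$ otherwise. In each of our theorems the symbol of $\cL$ is odd, purely imaginary and bounded by $C(1+|\xi|)^{3/5}$. We use the classical local theory \cite{Kato}: for $\phi\in H^n$, problem \eqref{eq} has a unique maximal solution
\[
u\in C([0,T);H^n)\cap C^1([0,T);H^{n-1}),
\]
and $\|u(t)\|_{H^n}$ is unbounded if $T<\infty$. Besides $m(t)$, we follow
\[
M(t)=\|u_x(t)\|_{L^\infty},\qquad E_j(t)=\|\partial_x^ju(t)\|_{L^2}\quad(0\leq j\leq n).
\]
The next lemma collects the usual slope and energy inequalities. It is proved in the Appendix.

\begin{lemma}\label{le}
If $\phi\neq0$, then $m$, $M$ and the $E_j$ are positive and locally Lipschitz on $[0,T)$, and almost everywhere
\begin{gather}
|m'-m^2|\leq\|\cL u_x\|_{L^\infty},\qquad M'\leq mM+\|\cL u_x\|_{L^\infty},\label{slope}\\
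E_j'\leq\kappa_j\,mE_j,\qquad(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=\big(0,\tfrac12,\tfrac52,\tfrac72\big).\label{energy}
\end{gather}
\end{lemma}

Thus $m^2$ grows at the relative rate $2m$, up to the dispersive error. It is enough to find a majorant of this error with a smaller rate.

\begin{proposition}\label{prop}
Let $0<\sigma\leq1$, and let $Z$ be a positive, locally Lipschitz function on $[0,T)$ such that
\begin{equation}\label{Z}
\|\cL u_x\|_{L^\infty}\leq Z,\qquad \frac{Z'}Z\leq(2-\sigma)m+\frac Zm\quad\text{a.e.}
\end{equation}
If $3\delta^2\leq\sigma$ and $\delta^2m_0^2>Z(0)$, then wave breaking occurs at $T$, and \eqref{time} holds.
\end{proposition}

\begin{proof}
Put $W=m^2/Z$ and $\tau(t)=\int_0^tm$. By \eqref{slope} and \eqref{Z},
\[
W'=W\Big(\frac{2m'}m-\frac{Z'}Z\Big)\geq W\Big(\sigma m-\frac{3Z}m\Big)=m(\sigma W-3).
\]
This is \eqref{key}, and it integrates to
\begin{equation}\label{W}
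\sigma W(t)-3\geq\big(\sigma W(0)-3\big)e^{\sigma\tau(t)}.
\end{equation}
Since $W(0)>\delta^{-2}\geq3/\sigma$, we get $W\geq W(0)$. Dividing the first inequality of \eqref{slope} by $m^2$ then gives
\begin{equation}\label{inv}
\Big|\Big(\frac1m\Big)'+1\Big|\leq\frac1W\leq\frac1{W(0)}<\delta^2\leq\frac13.
\end{equation}
The positive function $1/m$ decreases with speed at least $\frac23$, so $T<\infty$. Hence $\|u\|_{H^n}$ is unbounded, and \eqref{energy} forces $\tau(t)\to\infty$ as $t\to T$. It follows that the increasing function $m$ tends to infinity, and so does $W$ by \eqref{W}. Integrating \eqref{inv} over $(t,T)$, we find
\[
\Big|\frac1{(T-t)m(t)}-1\Big|\leq\sup_{[t,T)}\frac1W.
\]
Taking $t=0$ and letting $t\to T$ yields the two assertions of \eqref{time}.

We turn to the amplitude. The embedding $H^{3/5}\subset L^\infty$, interpolation and \eqref{energy} give
\[
\|\cL u\|_{L^\infty}\leq C\|u\|_{H^{6/5}}\leq C\|u\|_{H^1}^{4/5}\|u\|_{H^2}^{1/5}
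\leq C\|\phi\|_{H^2}\,e^{9\tau/10}.
\]
The right-hand side is integrable on $(0,T)$, because $(T-t)m\to1$ implies $e^{\tau}=(T-t)^{-1+o(1)}$. As $\cL u$ is the derivative of $u$ along the characteristics, $u$ is bounded on $\R\times[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BH}]
Take $Z=(E_1E_2)^{1/2}$. Since $\|f\|_{L^\infty}^2\leq\|f\|_{L^2}\|f'\|_{L^2}$ and $\mathcal H$ is an isometry of $L^2$, we have $\|\mathcal Hu_x\|_{L^\infty}\leq Z$. By \eqref{energy}, $Z'/Z\leq\frac32m$. Proposition \ref{prop} applies with $\sigma=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{th:W}}\label{sec4}
Let $B=C_{\mathrm{GN}}M^{1/3}E_3^{2/3}$, so that $\|u_{xx}\|_{L^\infty}\leq B$, and set
\[
G_s=M^{1-s}B^s=C_{\mathrm{GN}}^s\,M^{1-2s/3}E_3^{2s/3},\qquad0\leq s<1.
\]
For $0<s<1$ we have, at each fixed time,
\begin{equation}\label{int}
\int_0^\infty\frac{|u_x(x+y)-u_x(x-y)|}{y^{1+s}}\,\diff y
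\leq2\int_0^\infty\frac{\min(M,By)}{y^{1+s}}\,\diff y=\frac{2G_s}{s(1-s)}.
\end{equation}
Moreover, if $Z$ is any majorant of $\|\cL u_x\|_{L^\infty}$, then Lemma \ref{le} and $M\geq m$ give, for $0\leq s<1$,
\begin{equation}\label{G}
\frac{G_s'}{G_s}\leq\Big(1-\frac{2s}3\Big)\Big(m+\frac ZM\Big)+\frac{7s}3m
\leq\Big(1+\frac{5s}3\Big)m+\frac Zm.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:W}]
As $K$ is even, an integration by parts shows that
\[
\cL u_x(x)=-(K*u_{xx})(x)=\int_0^\infty K'(y)\big[u_x(x+y)-u_x(x-y)\big]\,\diff y.
\]
There are no boundary terms, since $K(y)=O(y^{-1/2})$ and the bracket is $O(\min(1,y))$. By \eqref{kernel} and \eqref{int},
\[
\|\cL u_x\|_{L^\infty}\leq Z:=8L_0G_{1/2}+2L_\infty G_0.
\]
By \eqref{G}, each of the two summands has logarithmic derivative at most $\frac{11}6m+Z/m$, and hence so has their sum. Proposition \ref{prop} applies with $\sigma=\frac16$.
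\end{proof}

\section{Proof of Theorem \ref{th:F}}\label{sec5}
\begin{proof}[Proof of Theorem \ref{th:F}]
Let $s=1+\alpha\in(0,\frac35)$, so that $\cL$ has symbol $i\operatorname{sgn}(\xi)|\xi|^s$. Taking Fourier transforms, one sees that
\[
\cL u_x(x)=c_s\int_0^\infty\frac{u_x(x+y)-u_x(x-y)}{y^{1+s}}\,\diff y,
\]
where
\[
\frac1{c_s}=2\int_0^\infty\frac{\sin y}{y^{1+s}}\,\diff y=2\,\Gamma(1-s)\,\frac{\sin(\pi s/2)}s.
\]
Here $\Gamma(1-s)\geq1$ and $\sin(\pi s/2)\geq s$, so $0<c_s\leq1$. By \eqref{int},
\[
\|\cL u_x\|_{L^\infty}\leq Z:=\frac{2G_s}{s(1-s)}.
\]
By \eqref{G}, Proposition \ref{prop} applies with $\sigma=1-\frac{5s}3=-\frac{2+5\alpha}3$.
\end{proof}

\section{The rescaled Whitham equation}
Theorem 7.2 of \cite{SW} concerns the long wave form of \eqref{Whit},
\begin{equation}\label{resc}
u_t+\epsilon uu_x+K_\epsilon*u_x=0,\qquad K_\epsilon(x)=\epsilon^{-1/2}K(\epsilon^{-1/2}x),\quad0<\epsilon\leq1.
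\end{equation}
Its first hypothesis on $\phi$ is the inequality in Corollary \ref{cor}(ii) with an extra factor $\epsilon^{1/4}$ on the left. By the proof of the corollary, that theorem is contained in the following one.

\begin{theorem}[Rescaled Whitham equation]
Let $0<\delta\leq1-\frac{2\sqrt2}3$ and $\delta<\epsilon/2$, and let $\phi\in H^3(\R)$ be such that
\[
\delta^2\epsilon^{1/4}m_0^2>8L_0(M_0B_0)^{1/2}+2L_\infty M_0.
\]
Then wave breaking occurs for \eqref{resc} at a time $T$ with
\[
\frac1{\epsilon(1+\delta/\epsilon)m_0}<T<\frac1{\epsilon(1-\delta/\epsilon)m_0}.
\]
\end{theorem}

\begin{proof}
The function $\epsilon u(\sqrt\epsilon\,x,\sqrt\epsilon\,t)$ solves \eqref{Whit}, with $(m_0,M_0,B_0)$ replaced by $(\epsilon^{3/2}m_0,\epsilon^{3/2}M_0,\epsilon^2B_0)$. Its datum therefore satisfies \eqref{cW} with $\delta^2$ replaced by $\tilde\delta^2=\delta^2\epsilon^{-5/4}=(\delta/\epsilon)^{5/4}\delta^{3/4}$. Since $\delta<\frac1{16}$, we have $\tilde\delta^2<2^{-17/4}<\frac1{18}$ and $\tilde\delta^2<\delta/\epsilon$. Apply Theorem \ref{th:W} and multiply the breaking time by $\sqrt\epsilon$.
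\end{proof}

\section{Final remarks}
We have not optimized the numerical thresholds. For \eqref{BH}, for instance, the term $Z/m$ in \eqref{Z} is not needed, so the $3$ in \eqref{key} becomes a $2$ and Theorem \ref{th:BH} holds for $\delta^2\leq\frac14$. This is the criterion of \cite{FN} for that equation, with a factor $\sqrt2$ to spare.

The restriction $\alpha<-\frac25$ of \cite{SW} is exactly the condition $\sigma>0$. The present argument says nothing about the larger values of $\alpha$ reached, for smoother data, in \cite{Hur,OP}. Nor does it concern the separate integral blow-up criterion in \cite[Theorem 2.7]{SW}.

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{le}]
For $j\leq n$, the function $w=\partial_x^ju$ solves $w_t+uw_x=\cL w-F_j$, where
\[
F_0=0,\qquad F_1=u_x^2,\qquad F_2=3u_xu_{xx},\qquad F_3=4u_xu_{xxx}+3u_{xx}^2.
\]
Multiply by $w$ and integrate. Since $\cL$ is skew-symmetric and $\int u^2u_x=\int u_{xx}^2u_{xxx}=0$, we obtain
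\[
\frac12\frac{\diff}{\diff t}E_j^2=-\kappa_j\int_\R u_xw^2\,\diff x\leq\kappa_j\,mE_j^2.
\]
(For $j=n$ one first applies a mollifier. It commutes with $\cL$, and its commutator with $u\partial_x$ tends strongly to zero in $L^2$ by Friedrichs' lemma.) In particular $E_0$ is constant, so $u(t)\neq0$. A nonzero function in $L^2$ is neither monotone nor a polynomial. Hence $m$, $M$ and the $E_j$ are positive, and \eqref{energy} follows.

Both $u$ and $\cL u$ belong to $C([0,T);H^2)$. The characteristics, given by $X_t=u(X,t)$ and $X(x,0)=x$, thus form a $C^1$ flow on $\R$, and
\[
u(X(x,t),t)=\phi(x)+\int_0^t(\cL u)(X(x,t'),t')\,\diff t'.
\]
Let $v=u_x(X,t)$, so that $X_x=\exp\int_0^tv$. Differentiating the last identity in $x$ and then in $t$ gives $(vX_x)_t=(\cL u_x)(X,t)\,X_x$, that is,
\[
v_t=-v^2+(\cL u_x)(X,t).
\]
So $v$ is locally Lipschitz in $t$, uniformly in $x$, and $m=\max_x(-v)$ and $M=\max_x|v|$ are locally Lipschitz. The maxima are attained because $u_x$ vanishes at infinity.

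We conclude as in \cite{CE}. Let $m$ be differentiable at $t>0$, and choose $x$ with $m(t)=-v(x,t)$. The nonnegative function $m+v(x,\cdot)$ vanishes at $t$, and hence so does its derivative. This gives $m'=m^2-(\cL u_x)(X,t)$. In the same way, at a point where $|v|=M$,
\[
M'=\partial_t|v|\leq-v|v|+\|\cL u_x\|_{L^\infty}\leq mM+\|\cL u_x\|_{L^\infty}.
\]
This proves \eqref{slope}.
\end{proof}

\end{document}
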